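\documentclass{amsart}

\begin{document}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\def\R{\mathbb R}
\def\H{\mathbb H}

\newenvironment{pf}{{\it Proof:}\quad}{\hfill$\qedsymbol$\vskip 12pt}

\title{Fibroids and Pseudo-Anosov Flows without Perfect Fits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that a closed hyperbolic $3$-manifold carries a pseudo-Anosov flow
without perfect fits whenever it contains a norm-minimizing surface whose
complement is a book of $I$-bundles. More precisely, we determine which small
perturbations of the dual cohomology class are uniform quasimorphisms. It
follows that this class lies in the closure of the cones of exactly $2^k$
such flows, where $k$ is the number of closed geodesics determined by the
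essential bindings. In particular, every closed hyperbolic $3$-manifold with
$b_1>0$ and volume at most $3.66$ carries such a flow.
\end{abstract}

\section{Introduction}

This paper concerns the question of whether a closed hyperbolic $3$-manifold
with positive first Betti number carries a pseudo-Anosov flow without perfect
fits. For a surface bundle the suspension flow is one. In general, Gabai and
Mosher construct pseudo-Anosov flows almost transverse to finite depth
foliations (see {\bf [Ya]} for the status of this construction), and Fenley
and Mosher {\bf [FM]} show that these flows are quasigeodesic. They may,
however, have perfect fits.

We do not settle the question in general. We settle it for manifolds which
contain a norm-minimizing {\em fibroid}, that is, a surface whose complement
is a book of $I$-bundles. For these we also count the flows associated to the
surface. Our approach rests on a theorem of Calegari and Loukidou
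{\bf [CL2]}, by which flows without perfect fits correspond to open convex
cones of {\em uniform} quasimorphisms. The class dual to a fibroid need not be
uniform, because it vanishes on the cores of the bindings. The cores may be
null-homologous, so that no perturbation within cohomology can detect them.
A perturbation by a quasimorphism always can.

\vskip 12pt

In the first two sections below we give one criterion for a quasimorphism to
be uniform and one for it not to be, and we describe the universal cover of a
book of $I$-bundles.

\vskip 12pt

In the next section we show that a small perturbation which is non-zero on the
core of every essential binding is uniform. The perturbation orients the cores,
and we build a flow which follows these orientations. The closest earlier
construction is that of Mosher {\bf [Mo]}, who obtained quasigeodesic flows
transverse to certain depth one foliations. The idea of comparing uniform
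quasimorphisms with flows along which they increase is due to Calegari and
Zung; see {\bf [CL2]}.

\vskip 12pt

We then prove the converse. If the perturbation vanishes on one essential
core, that binding can be extended upwards to a wall which disconnects every
sufficiently low level set.

\vskip 12pt

In the penultimate section we combine these results. The cones which have the
dual class in their closure correspond bijectively to the ways of orienting the
geodesics homotopic to the essential cores. Parlak {\bf [Pa]} showed that a
non-fibered face of the Thurston norm ball can be represented by more than one
flow. Our result gives an exact count in the case of a fibroid, and the count
can be exponential in the genus.

\vskip 12pt

Throughout, $M=\H^3/G$ is a closed oriented hyperbolic $3$-manifold, and
quasimorphisms are homogeneous.

\section{Quasimorphisms and Flows}

Let $Q(G)$ be the space of quasimorphisms on $G$. Following {\bf [CL1]}, a
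non-zero $\phi\in Q(G)$ is {\it uniform} if $\phi^{-1}([-C,C])$ is coarsely
connected in a word metric for all sufficiently large $C$. We use the following
result, which is Theorem 6.32 of {\bf [CL2]} together with the accompanying
discussion. The convexity statement is attributed there to Calegari and Zung.

\begin{thm}[Calegari--Loukidou]\label{CL}
The uniform quasimorphisms form a finite union of disjoint open convex cones in
$Q(G)$. These cones are in canonical bijection with the orbit equivalence
classes of pseudo-Anosov flows without perfect fits on $M$.
\end{thm}

Fix $o\in\H^3$ and a $G$-equivariant map $x\mapsto g_x$ from $\H^3$ to $G$ such
that $g_o=1$ and $d(x,g_xo)$ is bounded. A {\it height function} for $\phi$ is
a function $h:\H^3\to\R$, not necessarily continuous, such that
$h(x)-\phi(g_x)$ is bounded. Then $h(x)-h(y)$ is bounded when $d(x,y)$ is, and
$h(gx)-h(x)-\phi(g)$ is bounded independently of $g$ and $x$.

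\begin{lem}\label{paths}
Let $h$ be a height function for $\phi\ne0$. Then $\phi$ is uniform iff for
every $C$ there is a $C'$ such that any two points of $\{|h|\le C\}$ are joined
by a path in $\{|h|\le C'\}$.
\end{lem}
\begin{pf}
If $\phi$ is uniform and $x,y\in\{|h|\le C\}$, join $g_x$ to $g_y$ by a chain
with bounded steps on which $\phi$ is bounded. The corresponding points of the
orbit of $o$, joined by geodesic segments, give the required path.

Conversely, fix $g_0$ with $\phi(g_0)>0$, and let $C$ exceed the sum of
$\phi(g_0)$ and the defect of $\phi$. By hypothesis, any two elements of
$\phi^{-1}([-C,C])$ are joined by a chain with bounded steps on which $\phi$ is
bounded in terms of $C$. Multiplying its interior terms on the right by bounded
powers of $g_0$ moves the chain into $\phi^{-1}([-C,C])$.
\end{pf}

\begin{lem}\label{flow}
Let $X_\tau$ be the lift to $\H^3$ of a continuous flow on $M$, and let $h$ be
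a height function for $\phi$. Suppose there is a $T>0$ with
$h(X_Tx)\ge h(x)+1$ for all $x$. Then $\phi$ is uniform.
\end{lem}
\begin{pf}
Since $h$ is unbounded, $\phi\neq0$. Let $B$ bound the variation of $h$ on sets
of diameter at most $1$, and on orbit segments of duration at most $T$. Along
each orbit $h$ runs from $-\infty$ to $+\infty$, so each orbit meets
$\{|h|\le B\}$. Moreover $h(X_\tau x)\ge h(x)-B$ for all $\tau\ge0$. So if the
endpoints of an orbit segment lie in $\{|h|\le C\}$, the whole segment lies in
$\{|h|\le C+B\}$.

Fix $C\ge 2B$. Say $x\sim y$ if the points of $\{|h|\le C\}$ on the orbits of
$x$ and $y$ lie in one path component of $\{|h|\le C+B\}$. By the previous
paragraph this is an equivalence relation on $\H^3$. Given $x$, choose $\tau$
with $|h(X_\tau x)|\le B$. For $y$ near $x$ we have
$d(X_\tau x,X_\tau y)\le1$, and then $|h|\le 2B$ on the geodesic segment
between these two points. So the equivalence classes are open, and there is
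only one. Now apply Lemma \ref{paths}.
\end{pf}

\begin{lem}\label{wall}
Let $h$ be a height function for $\phi\ne0$. Suppose there are constants
$\lambda,C$ and a function $f:\H^3\to\{0,1\}$ such that
\begin{itemize}
\item{$f$ is continuous at every point where $h<\lambda$}
\item{for arbitrarily negative $s$, the function $f$ takes both values on
$\{|h-s|\le C\}$.}
\end{itemize}
Then $\phi$ is not uniform.
\end{lem}
\begin{pf}
Suppose it is. Choose $p_0,p_1\in\{|h-s|\le C\}$ with $f(p_i)=i$, and put
$g=g_{p_0}$. The values $h(g^{-1}p_i)$ are bounded independently of $s$. By
Lemma \ref{paths} the points $g^{-1}p_i$ are joined by a path on which $|h|$ is
bounded independently of $s$. Its translate by $g$ joins $p_0$ to $p_1$, and
lies in $\{h<\lambda\}$ if $s$ is sufficiently negative. So $f$ is constant on
this translate, a contradiction.
\end{pf}

\section{Books of $I$-Bundles}

Let $S\subset M$ be a non-empty closed embedded incompressible co-oriented
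surface, not necessarily connected. Let $N$ be the result of cutting $M$ along
$S$. We write $\partial N=R_-\sqcup R_+$, where the co-orientation points into
$N$ along $R_-$ and out of $N$ along $R_+$. We think of $R_-$ as the bottom and
$R_+$ as the top.

\begin{defn}
The surface $S$ is a {\it fibroid} if $N$ is a union of pairwise disjoint
$I$-bundles over compact connected surfaces of negative Euler characteristic,
called {\it pages}, and pairwise disjoint solid tori, called {\it bindings}.
We require that the horizontal boundary of each page lies in $\partial N$, that
the pages meet the bindings exactly in their vertical boundary annuli, and that
these annuli are $\pi_1$-injective in $M$.

A fibroid is {\it directed} if each page is a product $F\times[0,1]$ with
$F\times0\subset R_-$ and $F\times1\subset R_+$.
\end{defn}

The term fibroid comes from Culler and Shalen {\bf [CS]}.

\begin{lem}\label{taut}
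A fibroid which minimizes the Thurston norm in its homology class is directed.
\end{lem}
\begin{pf}
Otherwise the whole horizontal boundary of some page $P$ lies in $R_+$, or in
$R_-$; say the former. In $R_+$, replace the horizontal boundary of $P$ by its
vertical boundary. The new surface is homologous to $S$ and has larger Euler
characteristic. It has no sphere components, because each component is either a
component of $S$ or contains a $\pi_1$-injective annulus. So it has smaller
norm than $S$.
\end{pf}

From now on $S$ is a directed fibroid. Let $V$ be a binding. Since $S$ has no
torus components, $V$ meets some page. Each vertical annulus in $\partial V$
runs from $R_-$ to $R_+$, so there is an even number $2a$ of them. They wind
some number $w\ge1$ of times around $V$. Put $m=aw$, and call $V$
{\it essential} if $m\ge2$. If $m=1$ then $V$ is just the product of an annulus
with an interval.

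We use the following model for $V$. Let
$$D_m=\{z\in\mathbb C: |{\rm Re}\,z^m|\le1,\ |{\rm Im}\,z^m|\le1\}.$$
Then $V$ is the quotient of $D_m\times\R$ by a map
$\gamma(z,\theta)=(\zeta z,\theta+1)$, where $\zeta$ is a primitive $w$th root
of unity. The boundary of $D_m\times\R$ consists of $m$ {\it bottom sides},
where ${\rm Re}\,z^m=-1$, of $m$ {\it top sides}, where ${\rm Re}\,z^m=1$, and
of $2m$ {\it strips}, where ${\rm Im}\,z^m=\pm1$. The strips cover the vertical
annuli. Each strip is adjacent to exactly one bottom side. We choose the
product structures on the pages so that $\theta$ is constant on their vertical
segments in the strips. We regard $\gamma$ as an element of $G$, defined up to
conjugacy and inversion, and call it the {\it core} of $V$. It is non-trivial
because the vertical annuli are $\pi_1$-injective.

\vskip 12pt

The components of the preimage of $S$ in $\H^3$ will be called {\it leaves},
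and the closures of their complementary components {\it regions}. Regions and
leaves are the vertices and edges of a tree. Each region is cut by strips into
{\it pieces}, which are universal covers of pages and bindings. Pieces and
strips are again the vertices and edges of a tree. We continue to call the
pieces pages and bindings.

Let $\phi_0\in H^1(M;\mathbb Z)$ be dual to $S$. There is an integer valued
function $\ell$ on regions which increases by $1$ when we cross a leaf upwards,
and $\ell(gR)=\ell(R)+\phi_0(g)$. Regard $\ell$ as a function on $\H^3$ by
assigning each leaf to the region above it.

Now fix $\psi\in Q(G)$ and put $\Psi(x,y)=\psi(g_x^{-1}g_y)$. This function is
$G$-invariant and is bounded when $d(x,y)$ is. If $D$ is the defect of $\psi$,
then
\begin{equation}\label{defect}
|\Psi(x,z)-\Psi(x,y)-\Psi(y,z)|\le D .
\end{equation}
For $t>0$, a height function for $\phi_0+t\psi$ is
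$$h(x)=\ell(x)+t\,\Psi(o,x).$$

There is a constant $K$ with the following three properties.
\begin{enumerate}
\item[(K1)]{$|\Psi(x,y)|\le K$ if $x,y$ lie on one vertical segment of a page.}
\item[(K2)]{$|\Psi(x,y)-\psi(\gamma)(\theta(y)-\theta(x))|\le K$ if $x,y$ lie
in one binding, with core $\gamma$.}
\item[(K3)]{For each point $x$ of a leaf there is a point $y$, on a bottom leaf
of the region below, with $|\Psi(x,y)|\le K$.}
\end{enumerate}
The first holds by compactness. The second holds because $\gamma$ acts
cocompactly on the binding and $\Psi(x,\gamma^nx)=n\psi(\gamma)$. For the
third, move a bounded distance in the leaf to the top of a page, and then
descend through that page. Put
$$t_0(\psi)=\frac1{2(K+D+1)}.$$
Notice that the same $K$ and $D$, and therefore the same $t_0$, can be used for
all $\psi$ on a given compact line segment in $Q(G)$.

\section{Orienting the Bindings}

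\begin{thm}\label{yes}
Suppose $\psi$ is non-zero on the core of every essential binding. Then
$\phi_0+t\psi$ is uniform for $0<t\le t_0(\psi)$.
\end{thm}
\begin{pf}
We first construct a flow. On each essential binding choose the direction of
$\theta$ so that $\psi(\gamma)>0$. Consider the vector field
$$\dot z=\bar z^{\,m-1},\qquad \dot\theta=\beta(|z|)$$
where $\beta\ge0$ is a bump function, equal to $1$ near $0$ and supported in
the interior of $D_m$. On the other bindings use the same formula with
$\beta=0$. The field is $\gamma$-invariant because $\zeta^m=1$. Along its
orbits
$$\frac{d}{d\tau}z^m=m|z|^{2m-2}.$$
So the field enters through the bottom sides, leaves through the top sides, and
is tangent to the vertical segments of the strips. Multiply it by a constant so
that these segments are traversed in time $1$. On each page use the vertical
flow, parametrized to agree with these flows on the vertical annuli. Gluing
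$R_+$ to $R_-$ gives a continuous flow on $M$ which crosses $S$ only upwards.
Let $X_\tau$ be its lift.

The function ${\rm Re}\,z^m$ is bounded on $D_m$. It is non-decreasing along
orbits, and it increases at a definite rate wherever $\beta\ne1$. So an orbit
segment in an essential binding spends a bounded time outside $\{\beta=1\}$.
Orbit segments in the other pieces have bounded duration, and in an inessential
binding they have constant $\theta$. By (K1) and (K2), there is therefore an
$\alpha>0$ such that
\begin{equation}\label{piece}
\Psi(x,X_\tau x)\ge \alpha\tau-K-1
\end{equation}
for every orbit segment of duration $\tau$ which lies in a single piece. (In an
essential binding, (K2) gives a bound $\max(0,c_1\tau-c_2)-K$ with $c_1>0$.
This implies (\ref{piece}) once $\alpha$ is small enough.)

Now consider an arbitrary orbit segment from $x$ to $X_\tau x$, and put
$n=\ell(X_\tau x)-\ell(x)$. Orbits do not cross strips, so the segment is a
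union of at most $n+1$ segments which each lie in a piece. By (\ref{defect})
and (\ref{piece}),
$$\Psi(o,X_\tau x)-\Psi(o,x)\ge \alpha\tau-(n+1)(K+D+1).$$
Since $t(K+D+1)\le\frac12$, it follows that
$$h(X_\tau x)-h(x)\ge n+t\alpha\tau-\frac{n+1}2\ge t\alpha\tau-\frac12 .$$
For large $\tau$ this is at least $1$, independently of $x$, and Lemma
\ref{flow} applies.
\end{pf}

\begin{rmk}
Different bindings may have homotopic cores. Because all the cores are oriented
by the one quasimorphism $\psi$, homotopic cores are traversed in the same
direction. The auxiliary flow $X$ is not claimed to be pseudo-Anosov. Its only
role is to certify uniformity.
\end{rmk}

\section{Walls}

\begin{thm}\label{no}
Suppose $\psi$ vanishes on the core of some essential binding. Then
$\phi_0+t\psi$ is not uniform for $0<t\le t_0(\psi)$.
\end{thm}
\begin{pf}
We construct a function $f$ as in Lemma \ref{wall}, one region at a time. For a
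region $R$, let $J(R)$ be the set of points where $f|_R$ is discontinuous, and
put
$$\lambda(R)=\inf_{x\in J(R)}\bigl(\ell(R)+t\,\Psi(o,x)\bigr).$$

Two observations will be used repeatedly. The pieces of a region which meet a
given leaf form a subtree of the tree of pieces, since the leaf is connected.
Also, a leaf contains at most one bottom side of a given binding. For, a path
in the leaf which leaves the binding across a strip can return only across the
same strip, and that strip is adjacent to only one bottom side.

\vskip 12pt

Let $V_0\subset\H^3$ be an essential binding on whose core $\psi$ vanishes, and
let $R_0$ be the region containing it. Choose distinct bottom sides $B_0,B_1$
of $V_0$, which is possible because $m\ge2$. Put $f=1$ on $B_1$, on the two
strips adjacent to $B_1$, and on all the pieces of $R_0$ which lie beyond these
two strips. Put $f=0$ on the rest of $R_0$.

Then $J(R_0)\subset V_0$. By (K2) and (\ref{defect}), $\Psi(o,\cdot)$ is bounded
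on $V_0$, so $\lambda(R_0)>-\infty$. By the observations above, $f$ is constant
on each bottom leaf of $R_0$. It equals $i$ on the leaf $L_i$ containing $B_i$.

\vskip 12pt

Suppose $f$ has been defined on a region $R$ with $\lambda(R)>-\infty$. Let $L$
be a top leaf of $R$, and let $R'$ be the region above $L$. The set $J$ of
discontinuities of $f|_L$ is closed and is contained in $J(R)$. We extend $f$
over $R'$ as follows.

On each page whose bottom lies in $L$, make $f$ constant on vertical segments.
Next let $V$ be a binding with a bottom side $B\subset L$. Then $f$ is already
defined on $B$ and on the two strips adjacent to $B$. We give $f$ a constant
value $c_V$ on the rest of $V$, and on all the pieces which lie beyond the
other strips of $V$. This accounts for every piece of $R'$. To choose $c_V$,
direct $\theta$ so that the core of $V$ satisfies $\psi(\gamma)\ge0$. There are
three cases.
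\begin{itemize}
\item{$J\cap B$ is empty. Then $f$ is constant on $B$, and we let $c_V$ be its
value there. The function $f|_{R'}$ is continuous at every point of $V$.}
\item{$J\cap B$ is non-empty and $\psi(\gamma)>0$. Since $\Psi(o,\cdot)$ is
bounded below on $J$, (K2) shows that $\theta$ attains a minimum $\theta_0$ on
$J\cap B$. The function $f$ is constant on the connected set
$B\cap\{\theta<\theta_0\}$, and we let $c_V$ be its value there. The function
$f|_{R'}$ is continuous at every point of $V$ with $\theta<\theta_0$.}
\item{$J\cap B$ is non-empty and $\psi(\gamma)=0$. We put $c_V=0$.}
\end{itemize}

Let $y\in J(R')$. Either $y$ lies on a vertical segment of a page over a point
$x\in J$, or $y$ lies in a binding $V$ of the second or third kind. In the
latter situation there is an $x\in J\cap B$ with
$\psi(\gamma)(\theta(y)-\theta(x))\ge0$. In both situations (K1) or (K2) gives
$\Psi(x,y)\ge-K$, and hence $\Psi(o,y)\ge\Psi(o,x)-K-D$. Therefore
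$$\lambda(R')\ge\lambda(R)+1-t(K+D)\ge\lambda(R).$$

Moreover, $f$ is constant on every bottom leaf $L'\ne L$ of $R'$. For, $L'$
meets no page whose bottom lies in $L$. So it is confined to the bottom sides
other than $B$ of a single binding $V$ as above, and to the pieces beyond the
other strips of $V$. There $f=c_V$.

\vskip 12pt

By induction, $f$ is defined on every region which is reached from $R_0$ by
crossing leaves upwards only. Every other region lies beyond a bottom leaf of
one of these regions, on which $f$ is constant. Extend $f$ by this constant
over the whole half-space beyond that leaf. The regions form a locally finite
closed cover of $\H^3$, and $\lambda(R)\ge\lambda(R_0)$ for all of them. So $f$
is continuous wherever $h<\lambda(R_0)$.

Finally, $f=i$ on the half-space below $L_i$. Starting from a point of $L_i$ and
applying (K3) repeatedly, we obtain a sequence of points in this half-space. At
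each step $\ell$ decreases by $1$, and $t\Psi(o,\cdot)$ changes by at most
$t(K+D)\le\frac12$. So $h$ decreases at each step by an amount between
$\frac12$ and $\frac32$. Hence $h$ is unbounded, and $f$ takes both values on
$\{|h-s|\le1\}$ for all sufficiently negative $s$. Lemma \ref{wall} completes
the proof.
\end{pf}

\section{Counting Flows}

The core of each essential binding is freely homotopic to a multiple of a
primitive closed geodesic. Let $k$ be the number of distinct unoriented
geodesics which arise in this way, and represent them by elements
$\delta_1,\dots,\delta_k\in G$. The subgroups $\langle\delta_i\rangle$ are
pairwise non-conjugate maximal cyclic subgroups of a torsion-free hyperbolic
group, so they form a hyperbolically embedded family. Hull and Osin
{\bf [HO]} show that quasimorphisms on the members of such a family extend
simultaneously to the whole group. In particular, the evaluation map
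$$Q(G)\to\R^k,\qquad \psi\mapsto(\psi(\delta_1),\dots,\psi(\delta_k))$$
is onto.

\begin{thm}\label{count}
Let $S\subset M$ be a directed fibroid, with dual class $\phi_0$. Then exactly
$2^k$ of the cones of uniform quasimorphisms contain $\phi_0$ in their closure.
They are indexed by the signs of their elements on
$\delta_1,\dots,\delta_k$. In particular, $M$ carries at least $2^k$ orbit
equivalence classes of pseudo-Anosov flows without perfect fits.
\end{thm}
\begin{pf}
For $\epsilon\in\{\pm1\}^k$, let $A_\epsilon$ be the set of $\psi$ with
$\epsilon_i\psi(\delta_i)>0$ for all $i$. It is non-empty and convex. For
$\psi\in A_\epsilon$, Theorem \ref{yes} shows that the quasimorphisms
$\phi_0+t\psi$ with $t>0$ small all lie in one cone. This cone does not depend
on $\psi\in A_\epsilon$, because $t_0$ can be chosen constant on line segments.
Call it $\mathcal C_\epsilon$. Its closure contains $\phi_0$.

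Now let $\mathcal C$ be any cone whose closure contains $\phi_0$, and let
$\phi\in\mathcal C$. Since $\mathcal C$ is open and convex, it contains
$\phi_0+t(\phi-\phi_0)$ for all $t\in(0,1]$. By Theorem \ref{no}, the
quasimorphism $\phi-\phi_0$ is non-zero on every $\delta_i$. So it lies in some
$A_\epsilon$, and $\mathcal C=\mathcal C_\epsilon$.

The cores are disjoint from $S$, so $\phi_0(\delta_i)=0$. The last paragraph
therefore shows that no element of $\mathcal C_\epsilon$ vanishes on any
$\delta_i$. By connectedness, every element of $\mathcal C_\epsilon$ has sign
$\epsilon_i$ on $\delta_i$. Hence the cones $\mathcal C_\epsilon$ are distinct.
The last as well as the first assertion now follows from Theorem \ref{CL}.
\end{pf}

\begin{cor}\label{exist}
If some non-zero class in $H_2(M;\mathbb Z)$ has a norm-minimizing
representative which is a fibroid, then $M$ carries a pseudo-Anosov flow
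without perfect fits.
\end{cor}
\begin{pf}
Combine Lemma \ref{taut} and Theorem \ref{count}.
\end{pf}

\begin{cor}
Suppose $b_1(M)>0$ and ${\rm vol}(M)<v_8$,where $v_8=3.663\dots$ is the volume of a regular ideal octahedron. Then $M$
carries a pseudo-Anosov flow without perfect fits.
\end{cor}
\begin{pf}
Let $S$ be an incompressible norm-minimizing representative of a non-zero
class. Agol, Storm and Thurston {\bf [AST]} prove that
$${\rm vol}(M)\ge -v_8\,\chi({\rm guts}(M-S)).$$
Here $\chi({\rm guts}(M-S))$ is a non-positive integer, which is zero exactly
when $S$ is a fibroid. So $S$ is a fibroid, and Corollary \ref{exist} applies.
\end{pf}

\vskip 12pt

{\bf Example:} Let $S$ be a closed surface of genus $g\ge2$, and let
$c_1,\dots,c_k$ be disjoint, essential, pairwise non-parallel curves on it,
with $k\le3g-3$. Place them on one fiber of a bundle over $S^1$ whose monodromy
is complicated enough that their complement is hyperbolic. Perform a long Dehn
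surgery on each $c_i$, along a slope which meets the surface framing at least
twice. In the resulting hyperbolic manifold, a fiber disjoint from the curves
is a directed fibroid with $k$ essential bindings. Their cores are the $k$
distinct short geodesics produced by the surgery. So the dual class lies in the
closure of exactly $2^k$ cones, and this number can be as large as $2^{3g-3}$.

\begin{rmk}
Agol and Dunfield {\bf [AD]} show that many knots, including all two-bridge
knots, have a system of disjoint minimal genus Seifert surfaces whose
complement is a book of $I$-bundles. Capping off these surfaces in the
$0$-surgery is another source of fibroids.
\end{rmk}

\section{Questions}

The arguments above use the fact that the bindings have cyclic fundamental
group, and they leave the following questions unanswered.

\begin{enumerate}
\item{Does every closed hyperbolic $3$-manifold with $b_1>0$ carry a
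pseudo-Anosov flow without perfect fits?}

\begin{rmk}
The proof of Theorem \ref{yes} works for any surface $S$, given a transverse
flow and a quasimorphism which grows linearly along the orbit segments that
miss $S$. The difficulty is that a flow chosen separately in each component of
the guts may have two closed orbits which are freely homotopic with opposite
orientations. No quasimorphism can increase along both.
\end{rmk}

\item{Suppose a hyperbolic knot has a minimal genus Seifert surface whose
complement is a book of $I$-bundles. Do the flows of Theorem \ref{count} have
counterparts on all surgeries of sufficiently small slope?}

\item{For a surface whose guts are not solid tori, can the number of cones
with the dual class in their closure be computed from the guts and the annuli
which join them?}
\end{enumerate}

\section{References}

\begin{enumerate}
\item{{\bf [AD]} I. Agol and N. Dunfield, Certifying the Thurston Norm via
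${\rm SL}(2,\mathbb C)$-Twisted Homology. in ``What's Next? The Mathematical
Legacy of William P. Thurston''. Ann. of Math. Studies {\bf 205} (2020)
pp. 1-20.}
\item{{\bf [AST]} I. Agol, P. Storm and W. Thurston, Lower Bounds on Volumes of
Hyperbolic Haken $3$-Manifolds, {\it J. Amer. Math. Soc.}, {\bf 20} (2007)
pp. 1053-1077.}
\item{{\bf [CL1]} D. Calegari and I. Loukidou, Zippers, arXiv:2411.15610.}
\item{{\bf [CL2]} D. Calegari and I. Loukidou, CaTherine Wheels,
arXiv:2604.24619.}
\item{{\bf [CS]} M. Culler and P. Shalen, Volumes of Hyperbolic Haken
Manifolds I, {\it Inventiones Math.}, {\bf 118} (1994) pp. 285-329.}
\item{{\bf [FM]} S. Fenley and L. Mosher, Quasigeodesic Flows in Hyperbolic
$3$-Manifolds, {\it Topology}, {\bf 40} (2001) pp. 503-537.}
\item{{\bf [HO]} M. Hull and D. Osin, Induced Quasicocycles on Groups with
Hyperbolically Embedded Subgroups, {\it Algebr. Geom. Topol.}, {\bf 13} (2013)
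pp. 2635-2665.}
\item{{\bf [Mo]} L. Mosher, Examples of Quasi-Geodesic Flows on Hyperbolic
$3$-Manifolds. in ``Topology '90''. de Gruyter (1992) pp. 227-241.}
\item{{\bf [Pa]} A. Parlak, Mutations and Faces of the Thurston Norm Ball
Dynamically Represented by Multiple Distinct Flows, {\it Geom. Topol.},
{\bf 29} (2025).}
\item{{\bf [Ya]} M. Yazdi, Thurston Norm and the Euler Class,
arXiv:2604.08096.}
\end{enumerate}

\end{document}
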